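\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{thm*}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Li}{\mathcal{L}_\infty}
\newcommand{\X}{\mathfrak{X}_0}
\newcommand{\e}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ra}{rank}
\allowdisplaybreaks

\begin{document}

\title[On scalar-plus-compact subspaces of $\Li$-spaces]{On scalar-plus-compact subspaces of $\Li$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B03, 46B06, 46B28}
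\keywords{$\Li$-spaces, Bourgain-Delbaen spaces, scalar-plus-compact property, weakly null trees}

\begin{abstract}
We prove that an infinite dimensional $\Li$-space has a $\Li$-subspace with the scalar-plus-compact property whenever it contains $\ell_1$ or its weakly null trees satisfy a non-trivial lower estimate. This applies to every asymptotically uniformly convex $\Li$-space and to the original spaces of Bourgain and Delbaen. The conclusion also holds for the asymptotic $c_0$ space of Argyros, Gasparis and Motakis.
\end{abstract}

\maketitle

\section{Introduction}

In 1980 J. Bourgain and F. Delbaen constructed the first infinite dimensional $\Li$-spaces not containing $c_0$ (\cite{BD}). Three decades later S. A. Argyros and R. G. Haydon used their method to obtain a space with the \emph{scalar-plus-compact property}, i.e. an infinite dimensional space on which every operator is a compact perturbation of a multiple of the identity (\cite{AH}). Argyros, I. Gasparis and P. Motakis then showed that the method accounts for all separable $\Li$-spaces, and that each of these has a $\Li$-subspace with quotient $c_0$ (\cite{AGM}). One is led to ask whether the rigidity found in \cite{AH} is confined to specially designed spaces, or whether it occurs inside every $\Li$-space that is far from $c_0$.

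Many spaces with the scalar-plus-compact property are now known. They may contain $\ell_1$ (as announced in \cite{AH}), contain a prescribed separable uniformly convex space (\cite{AF}), or be unconditionally saturated (\cite{MPS}). The Argyros-Haydon space has a continuum of $\Li$-subspaces with this property (\cite{AM}, see also \cite{KL}). Recently P. Wang and Z. Zhu gave a reflexive space all of whose infinite dimensional subspaces have it (\cite{WZ}). In each case the ambient norm is built for the purpose. In this paper the ambient space is given, and only the subspace may be chosen.

A \emph{weakly null tree of height $k$} is a family $(x_s)$, indexed by the non-empty sequences of natural numbers of length at most $k$, such that $(x_{s^\frown n})_n$ is weakly null whenever $s$ has length less than $k$. We say that $X$ has \emph{bounded trees of all heights} if there is a constant $C$ such that, for every $k$, some weakly null tree of height $k$ in $X$ satisfies $\|x_s\|\geqslant 1$ and $\|\sum_{t\preceq s}x_t\|\leqslant C$ for all $s$. This is a weak form of asymptotic proximity to $c_0$. Our main result is the following.

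\begin{thm*}
Every infinite dimensional $\Li$-space $X$ satisfies at least one of the following.
\begin{itemize}
\item[(i)] $X$ contains a continuum of separable $\Li$-subspaces with the scalar-plus-compact property, and every operator between two distinct ones is compact.
\item[(ii)] $X$ does not contain $\ell_1$ and has bounded trees of all heights.
\end{itemize}
If $X$ contains $\ell_1$, the subspaces in (i) can be chosen with the Schur property.
\end{thm*}

In particular, the spaces of \cite{BD} already contained solutions of the scalar-plus-compact problem. The proof does not use \cite{AH}. It also gives (i) for the asymptotic $c_0$ space $\X$ of \cite{AGM}, although that space satisfies (ii). The space $c_0$ shows that some alternative to (i) is needed. We do not know whether (ii) can be replaced by the statement that $X$ contains $c_0$.

In Section \ref{flat} we introduce flat $\Li$-spaces, in whose duals certain convex combinations have unexpectedly small norm. In Section \ref{finding} we find flat subspaces. In Section \ref{few} we use flatness to impose linear relations that make a chosen family of long sums of functionals bounded. A probabilistic estimate then shows that only scalars respect this family, modulo weakly compact operators. The final section contains the proof of the theorem and the examples.

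Several ideas have been borrowed. The coding of histories goes back to B. Maurey and H. P. Rosenthal (\cite{MR}). Testing an operator against vectors annihilated by a special sequence is the strategy of \cite{GM} and \cite{AH}. Lemma \ref{rule} is a form of the repeated averages of \cite{AMT}. Proposition \ref{ellone} is inspired by \cite{BP}. Subsection \ref{gaps} uses skipped blockings as in \cite{GhM} and \cite{KOS}, and Ramsey theory in the manner of \cite{El}. The sign patterns of Section \ref{few} come from small-bias sets (cf. \cite{NN}).

\section{Flat $\Li$-spaces}\label{flat}

\subsection{Preliminaries}
All spaces are real. For $x\in X^{**}$ and $f\in X^*$ we write $x(f)$, and for $Z\subset X$ we identify $Z^{**}$ with $Z^{\perp\perp}$. If $X$ is separable, $\|\cdot\|_w$ denotes a norm on $X^*$ inducing the weak$^*$ topology on bounded sets. We use the following results.
\begin{itemize}
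\item[(A)] A space is a $\Li$-space if and only if its bidual is injective. Every separable subspace of a $\Li$-space lies in a separable $\Li$-subspace (\cite{LR}).
\item[(B)] The dual of a separable infinite dimensional $\Li$-space is isomorphic to $\ell_1$ or to $\mathcal{M}[0,1]$ (\cite{LS}, \cite{S}). In the first case the space has a shrinking basis (\cite{JRZ}).
\item[(C)] If $X^*$ has a complemented subspace isomorphic to $L_1[0,1]$, then $X$ contains $(\sum_j\ell_\infty^j)_{\ell_1}$ (\cite{HS}).
\end{itemize}

A bounded countable family $(f_i)_{i\in I}$ in $X^*$ will be called an \emph{$\ell_1$-system} if some operator $p:X^*\to\ell_1(I)$ maps each $f_i$ to the $i$-th unit vector.

\begin{lem}\label{lift}
Let $Z$ be a subspace of a separable space $X$ and $U$ a weak$^*$ neighbourhood of zero in $X^*$. There is a weak$^*$ neighbourhood $U'$ of zero in $Z^*$ such that every element of $B_{Z^*}\cap U'$ has an extension in $2B_{X^*}\cap U$.
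\end{lem}

\begin{proof}
Otherwise there is a weak$^*$ null sequence in $B_{Z^*}$ no term of which has such an extension. A subsequence $(f_n)$ of the Hahn-Banach extensions converges weak$^*$ to some $f\in B_{X^*}\cap Z^\perp$. The extensions $f_n-f$ give a contradiction.
\end{proof}

\begin{lem}\label{kernel}
Let $X$ be a $\Li$-space and $A:X\to c_0$ an operator such that $A^{**}$ has a bounded right inverse. Then $\ker A$ is a $\Li$-space, $(\ker A)^\perp=A^*[\ell_1]$ and $(\ker A)^{**}=\ker A^{**}$.
\end{lem}

\begin{proof}
Since $A^{**}$ is onto, so is $A$, which gives the two equalities. The space $\ker A^{**}$ is complemented in $X^{**}$, so (A) applies.
\end{proof}

\subsection{The definition of a flat space}

\begin{dfn}
A separable $\Li$-space $Z$ is \emph{flat} if there are an $\ell_1$-system $D$ in $Z^*$, subsets $D\supset D_1\supset D_2\supset\cdots$ and weak$^*$ neighbourhoods $U_s$ of zero such that:
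\begin{itemize}
\item[(F1)] every point of $B_{Z^*}\cap U_s$ is a weak$^*$ accumulation point of $D_s$, and
\item[(F2)] $\lim_s\sup_{f\in D_s}|x(f)|\leqslant 1/4$ for every $x\in B_{Z^{**}}$.
\end{itemize}
We write $\mathcal{C}_s$ for the absolutely convex hull of $D_s$ and put $K_0=\sup_{f\in D}\|f\|$.
\end{dfn}

\begin{lem}\label{criterion}
Let $Z$ be a $\Li$-subspace of a separable space $X$ and $(f_i)$ a bounded sequence in $X^*$. Assume that:
\begin{itemize}
\item[(a)] every element of $2B_{X^*}$ is the weak$^*$ limit of a subsequence of $(f_i)$,
\item[(b)] $(f_i|_Z)$ is an $\ell_1$-system, and
\item[(c)] for every $x\in B_{Z^{**}}$ there is $x_0\in X$ with $\sup_i|x(f_i)-x_0(f_i)|\leqslant 1/4$.
\end{itemize}
Then $Z$ is flat.
\end{lem}

\begin{proof}
Take $D_s=\{f_i|_Z:\|f_i\|_w<1/s\}$. Then (F1) follows from (a) and Lemma \ref{lift}, and (F2) follows from (c).
\end{proof}

\begin{lem}\label{rule}
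Let $Z$ be flat. There is a rule that assigns to every sequence $(G_s)_s$ of non-empty finite sets $G_s\subset\mathcal{C}_s$ a number $n$ and weights $t_1,\ldots,t_n\in(0,1/4]$ with sum one, so that $t_s$ depends only on $G_1,\ldots,G_{s-1}$ and
\[
\Big\|\sum_{s=1}^nt_sg_s\Big\|\leqslant\frac12\qquad\text{whenever }g_s\in G_s\text{ for }s\leqslant n.
\]
\end{lem}

\begin{proof}
Let $\mathcal{T}$ be the tree of finite sequences $((s_i,g_i))_{i\leqslant k}$, with $s_1<\cdots<s_k$ and $g_i\in\mathcal{C}_{s_i}$, for which some $x\in B_{Z^{**}}$ satisfies $x(g_i)\geqslant 3/8$ for all $i$. By weak$^*$ compactness and (F2), $\mathcal{T}$ is well-founded.

Let $\Sigma\subset\mathcal{T}$ be finite and non-empty, let $\eta>0$, and start at any position beyond those occurring in $\Sigma$. We claim that there is a rule, with weights at most $1/4$ and sum one, such that $\sum_{s\in F}t_s\leqslant\eta$ whenever $g_s\in G_s$ and some $\sigma\in\Sigma$ followed by $((s,g_s))_{s\in F}$ belongs to $\mathcal{T}$.

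We use induction on the largest rank in $\Sigma$. Play $N\geqslant\max\{4,2/\eta\}$ rounds, each of total weight $1/N$. Before a round, let $\Sigma'$ be the finite set of members of $\mathcal{T}$ that properly extend an element of $\Sigma$ by pairs $(s,g)$, $g\in G_s$, from earlier rounds. If $\Sigma'$ is empty, the round is a single step. Otherwise its largest rank is smaller, and we use the rule for $\Sigma'$ and $\eta/2$, scaled by $1/N$. The first round meeting $F$ contributes at most $1/N$, and each later one at most $\eta/(2N)$. This proves the claim.

Apply it with $\Sigma=\{\varnothing\}$ and $\eta=1/(8K_0)$. For $x\in B_{Z^{**}}$ and $F=\{s:x(g_s)\geqslant3/8\}$ we obtain $x(\sum t_sg_s)\leqslant 3/8+K_0\eta=1/2$.
\end{proof}

\section{$\Li$-spaces that contain flat subspaces}\label{finding}

\subsection{Spaces containing $\ell_1$}

\begin{prp}\label{ellone}
Every separable $\Li$-space $X$ with non-separable dual contains a flat subspace with the Schur property.
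\end{prp}

\begin{proof}
By (B) and (C), after renorming, $X$ contains $W=(\sum_jW_j)_{\ell_1}$ isometrically, where $W_j=\ell_\infty^j$. Let $X$ be a $\mathcal{L}_{\infty,\lambda}$-space and put $F_0=\{0\}$. Given a finite dimensional $F_{n-1}\subset X$, choose $G_n\supsetneq F_{n-1}$ in $X$ that is $\lambda$-isomorphic to some $\ell_\infty^k$. Let $q_n:G_n\to G_n/F_{n-1}$ be the quotient map. Choose a linear map $w_n$ from $G_n/F_{n-1}$ into a summand $W_j$ not used before, with $\|z\|\leqslant\|w_nz\|\leqslant2\|z\|$. Put
\[
u_n(g)=g+49\,w_nq_n(g)\quad(g\in G_n),\qquad F_n=u_n[G_n].
\]
Then $u_n$ is the identity on $F_{n-1}$ and $\|u_n\|\leqslant99$.

Let $y=u_n(g)$. Write $g=g_n+y'$ with $y'\in F_{n-1}$ and $\|g_n\|=\|q_ng_n\|$, and continue in the same way with $y'$. We get $y=\sum_{j\leqslant n}u_j(g_j)$ with $\|g_j\|=\|q_jg_j\|$. Thus $y=\sum g_j+w$, where $w\in W$ and $\|w\|\geqslant49\sum\|g_j\|$. Consequently
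\[
\dist(y,W)\leqslant\sum_j\|g_j\|\leqslant\|y\|/48,\qquad\|g\|\leqslant\|y\|+100\|g_n\|\leqslant4\|y\|.
\]
So $Z=\overline{\cup_nF_n}$ is an infinite dimensional $\Li$-space, and every element of $B_Z$ is within $\e=1/40$ of $W$.

Suppose that $(y_n)$ is a normalized weakly null sequence in $Z$, and take $z_n\in W$ with $\|y_n-z_n\|\leqslant\e$. Passing to a subsequence, $z_n=z+b_n+o(1)$, where $z\in W$ is the coordinatewise limit and the $b_n$ are disjointly supported. Testing against extensions of finitely supported elements of $B_{W^*}$ gives $\|z\|\leqslant\e$. Some $f\in B_{X^*}$ norms all the $b_n$, so $\liminf f(y_n)\geqslant1-4\e$, which is absurd. Hence $Z$ has the Schur property. It therefore contains $\ell_1$, and we may identify $Z^*$ with $\mathcal{M}[0,1]$.

Let $\mathcal{D}$ be the set of elements of $6B_{X^*}$ that vanish on all but finitely many $W_j$. If $f\in2B_{X^*}$, the tails of $f|_W$ are weak$^*$ null in $W^*$. By Lemma \ref{lift} they have weak$^*$ null extensions of norm at most $4$. Subtracting these from $f$ shows that $f$ is in the weak$^*$ closure of $\mathcal{D}$. Let $(\varphi_i)$ be weak$^*$ dense in $\mathcal{D}$, with every term repeated infinitely often.

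As in \cite[Lemma 3.1]{AGM}, we perturb by point masses. Choose distinct $t_n\in[0,1]$ that are not atoms of any $\varphi_i|_Z$. Passing to a subsequence, the $\delta_{t_n}$ have extensions to $X$ forming a weak$^*$ convergent sequence. So $\delta_{t_{2i}}-\delta_{t_{2i+1}}$ has an extension $d_i$, with $(d_i)$ weak$^*$ null. Put $f_i=\varphi_i+\eta d_i$, where $\eta>0$ and $3\eta\sup_i\|d_i\|\leqslant1/10$.

Condition (a) of Lemma \ref{criterion} is clear, and the map $\mu\mapsto\eta^{-1}(\mu(\{t_{2i}\}))_i$ gives (b). If $x\in B_{Z^{**}}$, Goldstine's theorem gives $w\in W^{**}$ with $\|x-w\|\leqslant\e$. The coordinates of $w$ define $x_0\in W$ with $\|x_0\|\leqslant2$ that agrees with $w$ on $\mathcal{D}$. Thus $|x(f_i)-x_0(f_i)|\leqslant6\e+1/10=1/4$, which is (c).
\end{proof}

\subsection{Spaces with the gap property}\label{gaps}

\begin{dfn}
A space $X$ has the \emph{gap property} if it has a shrinking finite dimensional decomposition, with partial sum projections $P_n$, and there is $C_0\geqslant1$ such that, for $\De_n=P_{n+1}-P_n$,
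\begin{equation}\label{gap}
\dist(x,X)\leqslant C_0\liminf_n\|\De_nx\|\qquad\text{for all }x\in X^{**}.
\end{equation}
Here the projections are identified with their second adjoints.
\end{dfn}

\begin{lem}\label{trees}
If $X$ has a shrinking basis and does not have bounded trees of all heights, then it has the gap property.
\end{lem}

\begin{proof}
Let $R_m$ be the basis projections, $b=\sup_m\|R_m\|$ and $C=8b+2$. Choose $k$ such that no weakly null tree of height $k$, with vectors of norm at least one, has all partial sums bounded by $C+1$. Define $1$-Lipschitz functions on $X$ by $\phi_0(z)=\|z\|$ and
\[
\phi_{i+1}(z)=\sup_m\ \max\Big\{\|z\|,\ \inf\{\phi_i(z+y):y\in\ker R_m,\ \|y\|\geqslant1\}\Big\}.
\]
If $\phi_k(0)<C+1$, we could choose such a tree level by level, since the basis is shrinking. So $\phi_k(0)\geqslant C+1$. By Dini's theorem there is a subsequence $(P_n)$ of $(R_m)$ such that
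\begin{equation}\label{dini}
\max\{\|z\|,\phi_i(z+y)\}\geqslant\phi_{i+1}(z)-1/k
\end{equation}
whenever $i<k$, $z\in P_n[X]$, $\|z\|\leqslant C$, $y\in\ker P_{n+1}$ and $\|y\|\geqslant1$.

Suppose that $\|x\|\leqslant4$, $\dist(x,X)>1$ and $\|\De_nx\|<1/k$ for infinitely many $n$. As $P_nx\to x$ weak$^*$, we can choose $n_0<\cdots<n_k$ among these so that $y_j=(P_{n_j}-P_{n_{j-1}+1})x$ has norm at least one for $1\leqslant j\leqslant k$. The sums $z_j=y_1+\cdots+y_j$ have norm at most $8b+1<C$. By \eqref{dini} and induction, $\phi_{k-j}(z_j)\geqslant C+1-j/k$. For $j=k$ this is a contradiction.

Finally, if $\delta=\dist(x,X)>0$, choose $x_0\in X$ with $\|x-x_0\|\leqslant2\delta$ and apply the above to $2(x-x_0)/\delta$. This gives \eqref{gap} with $C_0=2k$.
\end{proof}

\begin{prp}\label{gapflat}
Every infinite dimensional $\Li$-space $X$ with the gap property contains a flat subspace.
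\end{prp}

\begin{proof}
\emph{Step 1: the coordinates.} By (B), $X^*$ is isomorphic to $\ell_1$. Disjoint differences from a weak$^*$ convergent subsequence of its basis form a weak$^*$ null $\ell_1$-system. Split this system into three families $(d_m)_m$, $(d_{m,n})_{m,n}$ and $(d_i')_i$. Let $(\varphi_i)$ be weak$^*$ dense in $2B_{X^*}$, with every term repeated infinitely often. For large $K$, the functionals
\[
d_m,\qquad d_m+d_{m,n},\qquad f_i=\varphi_i+Kd_i'
\]
form an $\ell_1$-system. Indeed, with $f_i/K$ in place of $f_i$, their images in $\ell_1$ are a small perturbation of a basis equivalent to the usual one. The sequence $(f_i)$ satisfies (a) of Lemma \ref{criterion}.

Let $y_m\in X^{**}$ be the coordinate functional of $d_m$ in this new system. For $b\in\ell_\infty$ let $y(b)$ be the weak$^*$ sum $\sum b_my_m$. Then
\[
y(b)(d_m)=b_m,\qquad y(b)(d_{m,n})=-b_m,\qquad y(b)(f_i)=0.
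\]
Since $(y_m)$ is weak$^*$ null, after passing to a subsequence of the indices $m$ and relabelling we have
\begin{equation}\label{late}
\sum_{m\geqslant n}\|\De_ny_m\|\leqslant2^{-n}\qquad\text{for all }n.
\end{equation}
Let $c\geqslant1$ bound the norms of the $d_m$, $d_{m,n}$, $f_i$ and of the operators $y$ and $\De_ny$. For infinite $L\subset\N$ and $x\in X^{**}$ put
\[
a_n^L(x)=\big(x(d_{m,n})\big)_{m\in L}\in\ell_\infty(L),\qquad Q_n^Lx=\De_n\big(x+y(a_n^L(x))\big).
\]
Note that $Q_n^L$ vanishes on $y[\ell_\infty(L)]$.

\emph{Step 2: the choice of $L$.} Put $\e=1/(4c)$, $\eta=\e/(3cC_0)$ and $\gamma=\eta/(3cC_0)$. We claim that for some $L$,
\begin{equation}\label{claim}
\|x\|\leqslant1\ \text{ and }\ \sup_n\|Q_n^Lx\|\leqslant\gamma\quad\Longrightarrow\quad\dist\big(x,X+y[\ell_\infty(L)]\big)<\e.
\end{equation}
Suppose not. For each $L$ take a counterexample $x$ and add $y(b)$ to it, where $b$ is a pointwise cluster point of $(a_n^L(x))_{n\in L}$. The new $x$ has $\|x\|\leqslant1+c^2$ and $\dist(x,X)\geqslant\e$, and it satisfies:
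\begin{itemize}
\item[(1)] $\sup_n\|Q_n^Lx\|\leqslant\gamma$,
\item[(2)] zero is a pointwise cluster point of $(a_n^L(x))_{n\in L}$.
\end{itemize}
If there were $m_0$ with $|x(d_{m,n})|\leqslant\eta$ for all $n>m>m_0$ in $L$, then (1), (2) and \eqref{late} would give $\liminf\|\De_nx\|\leqslant\gamma+c\eta<\e/C_0$, contrary to \eqref{gap}. So, after a change of sign,
\begin{itemize}
\item[(3)] for infinitely many $m\in L$ there is $n\in L$ with $n>m$ and $x(d_{m,n})>\eta$.
\end{itemize}

The pairs $(L,x)$ satisfying (1)--(3) form a Borel subset of the product of the space of infinite subsets of $\N$ with the weak$^*$ compact metrizable set $(1+c^2)B_{X^{**}}$. The Jankov-von Neumann theorem gives a selection $L\mapsto x_L$ that is measurable for the $\sigma$-algebra generated by the analytic sets. By the theorems of Silver and Ellentuck, the members of this $\sigma$-algebra are completely Ramsey (see \cite[18.1, 19.14, 29.8]{Ke}).

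Let $c'=c(1+c^2)$ and choose an integer $r$ with $C_0cc'/r<\eta/(3c)$. Consider the following properties of a pair $(L,n)$ with $n\in L$:
\begin{itemize}
\item[($\mathsf{A}$)] $x_L(d_{n,n'})>\eta$ for some $n'\in L$ with $n'>n$,
\item[($\mathsf{B}_m$)] $x_L(d_{m,n})>\eta$,
\item[($\mathsf{C}_m$)] $|x_L(d_{m',n})|<1/r$ for all $m'\in L$ with $m'\leqslant m$.
\end{itemize}
The Ramsey property and diagonalization give an infinite set $M$ such that, for every finite $s\subset M$, each of $\mathsf{A}$, $\mathsf{B}_m$, $\mathsf{C}_m$ ($m\leqslant\max s$) has the same truth value for all pairs with $n\in L\subset M$ and $L\cap[1,n)=s$. If this value is true, we say that $s$ \emph{forces} the property.

We build sets $L_1,\ldots,L_r\subset M$ by end-extending finite sets $s_1,\ldots,s_r$, which are initially empty. To \emph{adjoin} a property means the following. We extend $s_1,\ldots,s_r$ in turn to sets that force it, always using numbers larger than all those used before. We then add one further, larger, element of $M$ to all $r$ sets, and call it \emph{common}. This is possible provided that, for each $i$ and each tail $M'$ of $M$ beyond $s_i$, the pair $(s_i\cup M',n)$ has the property for some $n\in M'$. Repeat the following cycle infinitely often.
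\begin{itemize}
\item Adjoin $\mathsf{A}$, which is possible by (3). Let $m$ be the new common element.
\item Adjoin $\mathsf{B}_m$, which is possible because $\mathsf{A}$ was forced at $m$. Let $n$ be the new common element.
\item Adjoin $\mathsf{C}_n$, which is possible by (2). Let $n'$ be the new common element.
\end{itemize}

Put $x=r^{-1}\sum_ix_{L_i}$. In each cycle $x(d_{m,n})>\eta$. Since the $d_{m,n}$ are weak$^*$ null, $\dist(x,X)\geqslant\eta/c$. On the other hand, an element of $\cup_iL_i$ smaller than $n'$ either belongs to exactly one $L_i$, or is common and at most $n$. So the coordinates of $r^{-1}\sum_ia_{n'}^{L_i}(x_{L_i})$ before $n'$ have modulus at most $c'/r$. By (1) and \eqref{late},
\[
\|\De_{n'}x\|\leqslant\gamma+cc'/r+2^{-n'}c'.
\]
Now \eqref{gap} gives $\dist(x,X)\leqslant2\eta/(3c)$. This contradiction proves \eqref{claim}.

\emph{Step 3: the subspace.} Fix $L$ as in \eqref{claim}. For each $n$ choose a finite set of norm one functionals that is $2$-norming for $\De_n[X]$, and compose them with $Q_n^L$. By \eqref{late} the resulting functionals belong to $X^*$. They are bounded and weak$^*$ null, because $Q_n^Lx\to0$ for $x\in X$. Enumerate them as $(z_m)_{m\in L}$, and define $A:X\to c_0(L)$ by
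\[
Ax=\big(d_m(x)-(2c/\gamma)z_m(x)\big)_{m\in L},\qquad Z=\ker A.
\]
We have $A^{**}y(b)=b$ for $b\in\ell_\infty(L)$, so Lemma \ref{kernel} applies. The operator $f\mapsto f-A^*((y_m(f))_{m\in L})$ on $X^*$ vanishes on $Z^\perp$ and fixes every $f_i$. Hence $(f_i|_Z)$ is an $\ell_1$-system.

If $x\in B_{Z^{**}}$, then $|x(z_m)|\leqslant\gamma/2$ for all $m\in L$, so $\sup_n\|Q_n^Lx\|\leqslant\gamma$. By \eqref{claim}, $\|x-x_0-y(b)\|<\e$ for some $x_0\in X$ and $b\in\ell_\infty(L)$. Thus $|x(f_i)-x_0(f_i)|\leqslant c\e=1/4$, and Lemma \ref{criterion} shows that $Z$ is flat.
\end{proof}

\section{Flat spaces contain subspaces with very few operators}\label{few}

Fix a flat space $Z$. Condition (F1) amounts to countably many requirements, each met by infinitely many elements of $D$. Hence $D$ can be split into infinitely many disjoint sets, each of which satisfies (F1) with the traces of the $D_s$. Discard one of them. The span of the remaining elements has a complement of the form $\ell_1\oplus H_0$, where $H_0$ is a complement of the span of the original system. This complement is isomorphic to $Z^*$.

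By (B) we may therefore identify $Z^*$ isomorphically with $L_1(\Omega')$, where $\Omega'$ is a direct sum of finite measure spaces and the elements of $D$ are the unit masses at distinct atoms of measure one. We identify these elements with the atoms. Choose $a\geqslant4$ such that the norms of $Z^{**}$ and $L_\infty(\Omega')$ are $(a/4)$-equivalent.

\subsection{Definition of the space $Y$}
For an integer $d\geqslant2$ put
\[
M=2^d,\qquad r=2d^3,\qquad\zeta=2^{-d^3},\qquad R=2\sqrt{rM}+7,
\]
\[
p=(1+2M/\zeta)(M+1)2^{-r}+3M\zeta^{1/4}.
\]
Since $R=o(M)$ and $p\leqslant9M^22^{-d^3/4}$, we can fix $d$ so that
\begin{equation}\label{parameters}
p(M+2)^d\leqslant M^{-2}\qquad\text{and}\qquad M>4000a^2(R+K_0).
\end{equation}

Regard $\F^k$ as the first $k$ coordinates of $\F^\N$. For $e\in\F^k$ and $\xi\in\F^\N$ let $\chi_e(\xi)=(-1)^{\langle e,\xi\rangle}$. Choose integers $0=k_0<k_1<\cdots$ and sets $E_i\subset\F^{k_i}$ of cardinality $n_i=k_i^{16}$ such that:
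\begin{itemize}
\item[(E1)] $k_i^2\geqslant n_1+\cdots+n_{i-1}$ and $4k_i^{-1/2}\leqslant\zeta^{1/4}$,
\item[(E2)] any $q_i=r+n_1+\cdots+n_{i-1}$ or fewer distinct elements of $E_i$ are linearly independent modulo $\F^{k_{i-1}}$,
\item[(E3)] $|n_i^{-1}\sum_{e\in E_i}\chi_e(\xi)|\leqslant k_i^{-7}$ whenever $\xi|k_i\neq0$.
\end{itemize}
For large $k_i$, a random choice of $n_i$ vectors works. It violates (E2) with probability at most $(n_i+1)^{q_i}2^{k_{i-1}-k_i}$, and (E3) with probability at most $2^{k_i+1}e^{-k_i^2/2}$, by Hoeffding's inequality.

Let $\mathcal{S}$ be the countable tree of finite sequences of finite subsets of $D$. Fix an injection $\iota:\mathcal{S}\to\N$ that is increasing along branches. Split $D$ into disjoint sets $D^\tau$, $\tau\in\mathcal{S}$, and $D^1,\ldots,D^d$, each satisfying (F1). Choose $\eta_1\geqslant\eta_2\geqslant\cdots>0$ such that $U_s$ contains all $f\in B_{Z^*}$ with $\|f\|_w<\eta_s$. For $\tau$ of length $|\tau|=s$ put
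\[
V_\tau=\{f\in D^\tau\cap D_{s+1}:\|f\|_w<2^{-d}\eta_{s+1}\}.
\]

\begin{dfn}
A finite or infinite sequence $\tau=(A_1,A_2,\ldots)$ is a \emph{history} if $A_l\subset V_{\tau|l-1}$ and $\#A_l=n_{\iota(\tau|l-1)}$ for all $l$. The $A_l$ are its \emph{blocks}, and $\iota(\tau|l-1)$ is the \emph{index} of $A_l$. Let $V$ be the union of the $V_\tau$ over all finite histories, including the empty one. For each block $A$ of index $i$ fix a bijection $e\mapsto v_{A,e}$ from $E_i$ onto $A$, and put
\[
g_{A,\xi}=\frac1{n_i}\sum_{e\in E_i}\chi_e(\xi)\,v_{A,e}\qquad(\xi\in\F^\N).
\]
\end{dfn}

For $j=0,\ldots,d$ we now split $\N$, along every infinite history, into successive finite \emph{$j$-intervals}. The end of an interval will be determined by the blocks up to that point. Whenever a $j$-interval $I$ ends at $|\tau|$, we also define functionals
\begin{equation}\label{small}
h^j_{\tau,\xi}\in\mathcal{C}_{\min I}\qquad\text{with}\qquad\|h^j_{\tau,\xi}\|_w<2^{j-d}\eta_{\min I}.
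\end{equation}
They will depend only on $\tau$ and $\xi|k_i$, where $i$ is the index of the last block of $\tau$.

The $0$-intervals are the singletons, and $h^0_{\tau,\xi}=g_{A,\xi}$, where $A$ is the last block of $\tau$. Suppose that level $j-1$ has been defined. Feed the finite sets $\{h^{j-1}_{\tau,\xi}:\xi\in\F^\N\}$ of the successive $(j-1)$-intervals to the rule of Lemma \ref{rule}. When the weights reach sum one, the union of the intervals used is a $j$-interval, and the rule starts afresh. If a $j$-interval $I$ ends at $|\tau|$, and its parts end at $s_1<\cdots<s_n$ and have weights $t_1,\ldots,t_n$, put
\[
\bar h^j_{\tau,\xi}=2\sum_{l=1}^nt_l\,h^{j-1}_{\tau|s_l,\xi}.
\]
This functional lies in $B_{Z^*}$ and satisfies the inequality in \eqref{small}. By (F1) we can choose $h^j_{\tau,\xi}\in D^j\cap D_{\min I}$ satisfying \eqref{small}, distinct for distinct pairs $(\tau,\xi|k_i)$, so that the countable family $(h^j_{\tau,\xi}-\bar h^j_{\tau,\xi})$ is weak$^*$ null.

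Let $H\subset D$ be the set of all the $h^j_{\tau,\xi}$ with $j\geqslant1$. Put $\Omega=\Omega'\setminus H$ and
\[
Y=Y_\iota=\{z\in Z:h(z)=\bar h(z)\text{ for all }h\in H\}.
\]

Along a history, let $c_l^j$ be the product of the numbers $2t$, where $t$ runs over the weights of the intervals of levels $0,\ldots,j-1$ that contain $l$. Then $c_l^j\leqslant1$, it depends only on $A_1,\ldots,A_{l-1}$, and its sum over a $j$-interval is $2^j$. The \emph{special functionals of level $j$} are
\[
S^j_{\tau,\xi}=\sum_{l\in I,\ l\leqslant|\tau|}c_l^j\,g_{A_l,\xi},
\]
where $\tau=(A_1,\ldots,A_{|\tau|})$ is a non-empty history and $I$ is the $j$-interval containing $|\tau|$. For $x\in L_\infty(\Omega)$ define
\[
\tn{x}=\max\big\{\|x\|_\infty,\ \sup\{|x(S)|:S\text{ is special}\}\big\}\leqslant M\|x\|_\infty.
\]
A set $\Phi\subset V$ is called \emph{closed} if it contains all the blocks of $\tau$ whenever it meets $V_\tau$. Every finite subset of $V$ lies in a finite closed set.

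\begin{lem}\label{structure}
\begin{itemize}
\item[(i)] $Y$ is an infinite dimensional $\Li$-space. Restriction identifies $L_1(\Omega)$ with $Y^*$, and $a^{-1}\tn{x}\leqslant\|x\|_{Y^{**}}\leqslant a\tn{x}$ for all $x\in L_\infty(\Omega)$.
\item[(ii)] If a $j$-interval ends at $|\tau|$ and $j\geqslant1$, then $\|S^j_{\tau,\xi}\|_{Y^*}\leqslant1$.
\item[(iii)] If $\Phi$ is closed, then $\tn{x1_\Phi}\leqslant2\tn{x}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $A:Z\to c_0(H)$ be given by the functionals $h-\bar h$. Each $\bar h$ has $L_1$-norm at most two and involves only $V$ and elements of $H$ of lower level. So $A^{**}x=b$ can be solved level by level, linearly and boundedly in $b$ and the arbitrary restriction $x|_\Omega$. By Lemma \ref{kernel}, $Y$ is a $\Li$-space, $Y^*=L_1(\Omega)$, and $x\in L_\infty(\Omega)$ corresponds to its extension $\hat x$ with $\hat x(h^j_{\tau,\xi})=x(S^j_{\tau,\xi})$. In particular $S^j_{\tau,\xi}=\bar h^j_{\tau,\xi}$ on $Y$, which gives (ii).

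Clearly $\|\hat x\|_\infty\leqslant\tn{x}$. A special functional of level $j\geqslant1$ has the form $2\sum t_lS_l$, where the $S_l$ are special of level $j-1$ and all but the last belong to complete intervals. As $2t_l\leqslant1/2$, induction gives $|x(S)|\leqslant4\|\hat x\|_\infty$. This proves (i).

In any history, all the blocks before the last one meeting $\Phi$ are contained in $\Phi$. So $S1_\Phi$ is a special functional, or zero, plus a part of a single term $c_l^jg_{A_l,\xi}$. This gives (iii).
\end{proof}

\subsection{The main estimate}\label{estimate}
Fix $i_1<\cdots<i_m$ and let $\Lambda$ be the union of the disjoint sets $E_{i_1},\ldots,E_{i_m}$. Let $(x_e)_{e\in\Lambda}$ be disjointly supported elements of $L_\infty(\Omega)$ with $\tn{x_e}\leqslant1$. Assume that
\begin{itemize}
\item[$(*)$] every history has at most one block that meets $\cup_e\supp x_e$ and has its index in $\{i_1,\ldots,i_m\}$.
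\end{itemize}
Let $\omega\in\F^\N$ be uniformly distributed, and consider the random vector
\[
x=\sum_{e\in\Lambda}\chi_e(\omega)x_e.
\]
By (E2), any family of the signs $\chi_e(\omega)$ that takes at most $q_{i_l}$ indices from each $E_{i_l}$ consists of independent symmetric signs. In particular, any $r$ of them are independent.

\begin{lem}\label{block}
Let $B$ be a block of index $i\notin\{i_1,\ldots,i_m\}$. There is a set $\Xi_B\subset\F^{k_i}$, not depending on $\omega$, such that
\[
\#\Xi_B\leqslant2/\zeta\qquad\text{and}\qquad\E\max_{\xi\in\F^{k_i}\setminus\Xi_B}|x(g_{B,\xi})|\leqslant3\zeta^{1/4}.
\]
\end{lem}

\begin{proof}
Write $k=k_i$, $\alpha_e(\xi)=x_e(g_{B,\xi})$ and $\mu_e=\#(B\cap\supp x_e)/\#B$. Then $|\alpha_e(\xi)|\leqslant\mu_e$ and $\sum\mu_e\leqslant1$. Let $\Lambda_1$ consist of those $e$ with $0<\mu_e<k^{-2}$ that belong to some $E_{i_l}$ with $i_l>i$. Let $\Lambda_2$ consist of the other $e$ with $\mu_e>0$.

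The set $\Lambda_1$ has at most $n_i$ elements, so its signs are independent. Since $\sum_{\Lambda_1}\alpha_e(\xi)^2\leqslant k^{-2}$, the maximal inequality for $2^k$ subgaussian variables gives
\[
\E\max_\xi\Big|\sum_{e\in\Lambda_1}\chi_e(\omega)\alpha_e(\xi)\Big|\leqslant k^{-1}\sqrt{2\log2^{k+1}}\leqslant2k^{-1/2}.
\]

By (E1), $\#\Lambda_2\leqslant2k^2$. By (E3), the Gram matrix of at most $k^7$ of the sign patterns $(\chi_e(\xi))_{e\in E_i}$, for the normalized counting measure, has norm at most two. Therefore
\begin{equation}\label{bessel}
\sum_{\xi\in\Xi}\alpha_e(\xi)^2\leqslant2\mu_e\qquad\text{whenever }\#\Xi\leqslant k^7.
\end{equation}
It follows that $|\alpha_e(\xi)|>k^{-3}$ for at most $2k^6\mu_e$ values of $\xi$. Let $\Xi_0$ be the set of all these values, as $e$ varies, so that $\#\Xi_0\leqslant2k^6\leqslant k^7$. Outside $\Xi_0$, the contribution of $\Lambda_2$ is at most $2/k$.

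For $\xi\in\Xi_0$ put $\beta(\xi)=\sum_{\Lambda_2}\alpha_e(\xi)^2$. By \eqref{bessel}, $\sum_{\Xi_0}\beta(\xi)\leqslant2$. Let $\Xi_B=\{\xi\in\Xi_0:\beta(\xi)>\zeta\}$, which has at most $2/\zeta$ elements. Four-wise independence gives
\[
\E\sum_{\xi\in\Xi_0\setminus\Xi_B}\Big|\sum_{e\in\Lambda_2}\chi_e(\omega)\alpha_e(\xi)\Big|^4\leqslant3\sum_{\xi\in\Xi_0\setminus\Xi_B}\beta(\xi)^2\leqslant6\zeta.
\]
The expectation in the statement is thus at most $2k^{-1/2}+2/k+(6\zeta)^{1/4}$, and (E1) completes the proof.
\end{proof}

\begin{lem}\label{branches}
Let $\sigma=(B_1,\ldots,B_s)$ be a history, $j\leqslant d$, and $I$ the part up to $s$ of the $j$-interval containing $s$. With probability at least $1-p$,
\[
|x(S^j_{\sigma|l,\xi})|\leqslant R-2\qquad\text{for all }l\in I\text{ and }\xi\in\F^\N.
\]
\end{lem}

\begin{proof}
A \emph{node} is a pair $(l,\xi|k_i)$, where $l\in I$ and $i$ is the index of $B_l$. Give it mass $c_l^j$. Each $\xi$ determines a \emph{branch}, with one node for each $l$. Since indices increase along a history, two branches with a common node share all earlier nodes. Call a node \emph{large} if $i\notin\{i_1,\ldots,i_m\}$ and $\xi|k_i\in\Xi_{B_l}$. The large nodes have total mass at most $2M/\zeta$.

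Select one branch. As long as there is a branch whose large nodes outside the selected branches have mass greater than one, select it too. This stops with at most $1+2M/\zeta$ selected branches. On each of them, and for each integer $0\leqslant h\leqslant M$, take the longest partial sum $S^j_{\sigma|l,\xi}$ of mass at most $h$, allowing the empty sum. Every partial sum on a selected branch is within two, in $L_1$-norm, of one of these.

For each such $S$ we have $|x_e(S)|\leqslant1$ and $\sum_e|x_e(S)|\leqslant M$. By $r$-wise independence and Khintchine's inequality, $\E|x(S)|^r\leqslant(rM)^{r/2}$. So $|x(S)|>2\sqrt{rM}$ has probability at most $2^{-r}$. Next put
\[
N=\sum_lc_l^j\max_{\xi\notin\Xi_{B_l}}|x(g_{B_l,\xi})|,
\]
summing over those $l\in I$ for which Lemma \ref{block} applies to $B_l$. Then $\E N\leqslant3M\zeta^{1/4}$. Hence, with probability at least $1-p$, we have $N\leqslant1$ and $|x(S)|\leqslant2\sqrt{rM}$ for all the chosen $S$.

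Assume that this event occurs. Any $S^j_{\sigma|l,\xi}$ is a partial sum along a selected branch plus a remainder whose nodes lie on no selected branch. The first part acts on $x$ by at most $2\sqrt{rM}+2$. In the remainder, the large nodes contribute at most one, the block allowed by $(*)$ at most one, and the other nodes at most $N$. The total is at most $2\sqrt{rM}+5=R-2$.
\end{proof}

There are infinitely many histories, so $\tn{x}$ may still be large. We correct this by a stopping time argument.

\begin{prp}\label{stopping}
There is a random set $\Psi\subset V$, depending on finitely many coordinates of $\omega$, such that $\tilde x=x1_{\Omega\setminus\Psi}$ always satisfies $\tn{\tilde x}\leqslant R$, and $\mathbb{P}(v\in\Psi)\leqslant M^{-2}$ for every $v\in V$.
\end{prp}

\begin{proof}
Put $x^0=x$. Given $x^{j-1}$, say that a history $\sigma$ is \emph{stopped at level $j$} if
\[
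|x^{j-1}(S^j_{\sigma|l,\xi})|>R-1
\]
for some $\xi$ and some $l\leqslant|\sigma|$ in the $j$-interval containing $|\sigma|+1$. This interval starts at a position determined by $\sigma$. Obtain $x^j$ by setting $x^{j-1}$ equal to zero on $V_\sigma$ for all such $\sigma$. Let $\Psi$ be the union of the $V_\sigma$ over the histories stopped at some level, so that $\tilde x=x^d$.

Along any history, step $j$ erases a terminal segment of each $j$-interval, starting just after the first partial sum that exceeds $R-1$. A single block contributes at most one, so special functionals of level $j$ act on $x^j$ by at most $R$. Step $j$ also erases only a terminal segment of each interval of lower level. A special functional of lower level therefore acts on $x^j$ as a shorter one, or zero, acts on $x^{j-1}$. By induction $\tn{x^d}\leqslant R$.

Let $p_j$ be the supremum over $\sigma$ of the probability that $\sigma$ is stopped at some level at most $j$, and $p_0=0$. Fix $\sigma$, and consider the positions $l\leqslant|\sigma|$ in the $j$-interval containing $|\sigma|+1$. For all $\xi$ and all such $l$, the number $|(x-x^{j-1})(S^j_{\sigma|l,\xi})|$ is at most the total $c^j$-mass of those positions whose blocks were erased at levels below $j$. This mass has expectation at most $Mp_{j-1}$. Markov's inequality and Lemma \ref{branches} give
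\[
p_j\leqslant p_{j-1}+Mp_{j-1}+p.
\]
Thus $p_d\leqslant p(M+2)^d\leqslant M^{-2}$, by \eqref{parameters}.
\end{proof}

\subsection{Operators on $Y$}
The next lemma is a form of the known hyperreflexivity of one dimensional spaces of operators. We include the proof.

\begin{lem}\label{line}
Let $A,J$ be linear maps between two normed spaces, with $J$ bounded. If $\dist(A\varphi,\R J\varphi)\leqslant\|\varphi\|$ for all $\varphi$, then $\|A-\lambda J\|\leqslant71$ for some $\lambda\in\R$.
\end{lem}

\begin{proof}
We may assume that $J\neq0$. Take a unit vector $\varphi_0$ with $\|J\varphi_0\|\geqslant\|J\|/2$ and a norm one functional $z^*$ norming $J\varphi_0$. Subtracting a multiple of $J$, assume that $\|A\varphi_0\|\leqslant1$. Write a unit vector as $\varphi=\psi+s\varphi_0$, where $z^*(J\psi)=0$, $|s|\leqslant2$ and $\|\psi\|\leqslant3$. Choose $\mu,\kappa$ with $\|(A-\mu J)\psi\|\leqslant3$ and $\|(A-\kappa J)(\psi+\varphi_0)\|\leqslant4$. Then $\|(\mu-\kappa)J\psi-\kappa J\varphi_0\|\leqslant8$, and applying $z^*$ gives $|\kappa|\,\|J\|\leqslant16$. Hence $\|A(\psi+\varphi_0)\|\leqslant68$ and $\|A\varphi\|\leqslant71$.
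\end{proof}

We treat two cases together. Let $Y'=Y_{\iota'}$, and use primes for the objects attached to $Y'$. Either $Y'=Y$ and $J:Y\to Y'$ is the identity, or the ranges of $\iota$ and $\iota'$ have finite intersection and $J=0$. For an operator $T:Y\to Y'$ put
\[
\rho(T)=\inf\{t>0:T^*[B_{Y'^*}]\subset W+tB_{Y^*}\text{ for some weakly compact }W\}.
\]
This seminorm vanishes exactly on the weakly compact operators. Since $Y$ is not reflexive, the infimum $\delta(T)=\inf_\lambda\rho(T-\lambda J)$ is attained.

\begin{lem}\label{selection}
Assume that $\delta(T)>0$, and put $\delta_1=\delta(T)/(2000a)$. Let $\tau$ be a history for $Y'$, $0\leqslant u\in L_1(\Omega)$ and $0<\eta<1$. There are $v\in V'_\tau$, outside any prescribed finite set, and $x\in L_\infty(\Omega)$ such that $V\cap\supp x$ is finite and
\[
\tn{x}\leqslant1,\qquad\int_{\supp x}u<\eta,\qquad x(J^*v)=0,\qquad x(T^*v)\geqslant\delta_1.
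\]
\end{lem}

\begin{proof}
Suppose not. Choose a finite closed set $\Phi$ with $\int_{V\setminus\Phi}u<\eta/2$, and $K>4\sup_{v\in V'}\|T^*v\|_1/\eta$. The order interval $W=\{\psi:|\psi|\leqslant K(u+1_\Phi)\}$ is weakly compact. For $v\in V_\tau'$ outside the prescribed set, let $O_v$ be the part of $\Omega\setminus V$ where $|T^*v|>Ku$, and let
\[
\psi_v=(T^*v)1_{O_v\cup(V\setminus\Phi)}.
\]
Then $\int_{O_v}u\leqslant\eta/4$ and $T^*v-\psi_v\in W$.

Let $\tn{x}\leqslant1$ and $x(J^*v)=0$. If $\Phi_1\supset\Phi$ is finite and closed, Lemma \ref{structure} (iii) shows that $\frac14x1_{O_v\cup(\Phi_1\setminus\Phi)}$ satisfies all the requirements of the lemma except possibly the last. So it fails the last one. Letting $\Phi_1$ increase to $V$ gives $x(\psi_v)\leqslant4\delta_1$. By the Hahn-Banach theorem,
\[
T^*v\in\lambda_vJ^*v+C,\qquad\text{where }C=W+4a\delta_1B_{Y^*}.
\]
The scalars $\lambda_v$ can be taken bounded, because $\|v\|_{Y'^*}\geqslant1/a$. The set $C$ is weak$^*$ compact. Thus $T^*\varphi\in\R J^*\varphi+C$ for every weak$^*$ accumulation point $\varphi$ of $V'_\tau$ in $Y'^*$. By (F1) and Lemma \ref{lift}, there is a finite dimensional $F\subset Y'$ such that these points include all $\varphi\in F^\perp$ of norm at most $1/2$.

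Apply Lemma \ref{line} to the restrictions of $T^*/2$ and $J^*$ to $F^\perp$, with $Y^*$ normed by the gauge of $C$. We obtain $\lambda$ with $(T-\lambda J)^*[B_{F^\perp}]\subset142\,C$. Finally, $B_{Y'^*}$ is contained in the sum of $3B_{F^\perp}$ and a compact set. To see this, lift a sufficiently fine finite net of $B_{F^*}$ to $B_{Y'^*}$, and lift the small errors by a fixed linear map. Hence $\rho(T-\lambda J)\leqslant1704\,a\delta_1<\delta(T)$, which is absurd.
\end{proof}

\begin{thm}\label{flatfew}
Every flat space contains a continuum of infinite dimensional $\Li$-subspaces such that every operator on one of them is a scalar plus a weakly compact operator, and every operator between two distinct ones is weakly compact.
\end{thm}

\begin{proof}
Composing one injection $\iota$ with the increasing enumerations of the members of an almost disjoint family gives a continuum of injections with almost disjoint ranges. It suffices to show that $\delta(T)=0$ in both cases above. Suppose that $\delta=\delta(T)>0$. Subtracting a multiple of $J$, assume that $\rho(T)=\delta$, and take a weakly compact $W$ with $T^*[B_{Y'^*}]\subset W+2\delta B_{Y^*}$. Fix $0<\eta<1$. By the Dunford-Pettis theorem there is $0\leqslant u_0\in L_1(\Omega)$ with $W\subset[-u_0,u_0]+\eta B_{L_1}$.

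We build a history $\tau=(A_1,\ldots,A_m)$ for $Y'$ one element at a time, until its first $d$-interval is complete. Suppose that $(v_l,x_l)_{l<q}$ have been chosen. Apply Lemma \ref{selection} to the history formed by the completed blocks, with $\eta2^{-q}$ and
\[
u=u_0+\sum_{l<q}\big(|T^*v_l|+|J^*v_l|+1_{V\cap\supp x_l}\big).
\]
Choose $v_q$ different from the earlier $v_l$ and outside the finite sets $V\cap\supp x_l$. If $J=0$, also choose $v_1$ so that $\iota'((A_1))$ exceeds all common values of $\iota$ and $\iota'$. This excludes only finitely many choices.

The resulting $x_l$ have disjoint supports on $V$. If $J$ is the identity, they all vanish on $A_1\cup\cdots\cup A_m$. Remove from the support of each $x_l$ the supports of the later ones. This changes $x_l$ only outside $V$, so $\tn{x_l}\leqslant1$ still holds, and it decreases $x_l(T^*v_l)$ by at most $\eta$.

Let $i_1<\cdots<i_m$ be the indices of the blocks of $\tau$. Relabel the pairs as $(v_e,x_e)_{e\in\Lambda}$, where $v_e=v_{A_l,e}$ for $e\in E_{i_l}$. The $x_e$ are disjointly supported, $x_e(T^*v_e)\geqslant\delta_1-\eta$, and the union $\Sigma$ of their supports satisfies $\int_\Sigma u_0\leqslant\eta$.

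We check $(*)$. If $J$ is the identity, a block $B_l$ of a history $\sigma$ has its index in $\{i_1,\ldots,i_m\}$ only when $\sigma|l-1=\tau|l-1$. All but the last of these blocks are blocks of $\tau$, and so they miss $\Sigma$. If $J=0$, only $i_1$ can lie in the range of $\iota$, and an index occurs at most once in a history.

Let $x$, $\Psi$ and $\tilde x$ be as in Subsection \ref{estimate}. Consider the random special functional of $Y'$
\[
S=S'^{\,d}_{\tau,\omega}=\sum_{e\in\Lambda}b_e\chi_e(\omega)v_e,\qquad\text{where }b_e>0,\quad\sum_eb_e=M.
\]
By Lemma \ref{structure} (ii), $\|S\|_{Y'^*}\leqslant1$. If $z$ is supported on $\Sigma$ and $\|z\|_\infty\leqslant1$, the choice of $W$ and $u_0$ gives
\[
|z(T^*\varphi)|\leqslant\|\varphi\|\,(2a\delta\tn{z}+2\eta)\qquad(\varphi\in Y'^*).
\]
In particular,
\begin{equation}\label{upper}
\tilde x(T^*S)\leqslant2a\delta R+2\eta,\qquad\int_\Sigma|T^*v_e|\leqslant K_0(2a\delta M+2\eta).
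\end{equation}
The signs are pairwise independent, so
\[
\E\,x(T^*S)=\sum_eb_e\,x_e(T^*v_e)\geqslant M(\delta_1-\eta).
\]
By Proposition \ref{stopping} and the second inequality in \eqref{upper},
\[
\E\,|(x-\tilde x)(T^*S)|\leqslant\sum_eb_e\,\E\int_{\Sigma\cap\Psi}|T^*v_e|\leqslant M^{-1}K_0(2a\delta M+2\eta).
\]
Combining these estimates and letting $\eta\to0$, we obtain
\[
\frac{M\delta}{2000a}\leqslant2a\delta(R+K_0).
\]
This contradicts \eqref{parameters}.
\end{proof}

\section{$\Li$-subspaces with the scalar-plus-compact property}

\subsection{The main result}

\begin{thm}\label{main}
Let $X$ be an infinite dimensional $\Li$-space that contains $\ell_1$, or has the gap property, or does not have bounded trees of all heights. Then $X$ contains a continuum of separable $\Li$-subspaces with the scalar-plus-compact property, and every operator between two distinct ones is compact. In the first case they can be chosen with the Schur property.
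\end{thm}

\begin{proof}
By (A) we may assume that $X$ is separable and satisfies the same hypothesis. If $X^*$ is non-separable, which is the case when $X$ contains $\ell_1$, Proposition \ref{ellone} gives a flat subspace with the Schur property. Apply Theorem \ref{flatfew}, and note that weakly compact operators into a Schur space are compact.

If $X^*$ is separable, then $X$ has the gap property, either by assumption or by (B) and Lemma \ref{trees}. Apply Proposition \ref{gapflat} and Theorem \ref{flatfew}. By (B), the resulting subspaces have duals isomorphic to $\ell_1$. The adjoint of a weakly compact operator between them is therefore compact, and so is the operator.
\end{proof}

This contains the theorem stated in the introduction.

\subsection{Examples}

\begin{prp}
The conclusion of Theorem \ref{main} holds for:
\begin{itemize}
\item[(i)] every infinite dimensional asymptotically uniformly convex $\Li$-space,
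\item[(ii)] the spaces $X_{a,b}$ of \cite{BD}, where $0<b<1/2<a\leqslant1$ and $a+b>1$,
\item[(iii)] the asymptotic $c_0$ space $\X$ of \cite[Section 5]{AGM}.
\end{itemize}
\end{prp}

\begin{proof}
(i) Given $C$, there is $\theta>1$ such that $\liminf\|x+y_n\|>\theta\|x\|$ whenever $1\leqslant\|x\|\leqslant C$ and $(y_n)$ is weakly null with $\|y_n\|\geqslant1$. A tree of height $k$ whose partial sums are bounded by $C$ thus has a branch whose sum has norm at least $\theta^{k-1}$. So $k$ is bounded in terms of $C$.

(ii) Let $P_m$ be the projection of $X_{a,b}\subset\ell_\infty$ determined by the first $d_m$ coordinates (see \cite[Section 2]{Al}). By construction, for $m<n$, $i\leqslant d_m$, $j\leqslant d_n$ and any signs, some coordinate functional agrees on the range of $P_n$ with $\pm ae_i^*\pm be_j^*\circ(I-P_m)$. By approximation,
\[
\liminf_n\|x+y_n\|\geqslant a\|x\|+b\liminf_n\|y_n\|
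\]
for every $x$ and every weakly null sequence $(y_n)$.

Fix $1<\theta<a+b$. We claim that a weakly null tree of height $2^l$, with vectors of norm at least one, has a branch whose sum has norm at least $\theta^l$. For the inductive step, choose such a sum $x$ in the first half of the tree. Pruning the second half above it, choose such sums $y_n$ there with $P_ny_n\to0$. The estimate above uses only that $P_my_n\to0$ for each $m$, so it applies to them and proves the claim. Hence there are no bounded trees of all heights.

(iii) We use the notation of \cite[Section 5]{AGM}, including the parameters $N$ and $\theta>1$, and verify the gap property. The decomposition $(M_q)$ is shrinking. Let $x\in\X^{**}$ and $\e>\liminf_q\|P_{\{q\}}x\|$. Put
\[
\beta=\lim_p\ \sup\{|x(e_\eta^*\circ P_E)|:E\text{ a finite interval},\ \min E>p,\ \ra(\eta)\in E\}.
\]
On the range of $P_{[0,q]}$, the norm is at most $C=\sup_q\|i_q\|$ times the maximum over the coordinates in $\Gamma_q$. It follows that $\dist(x,\X)\leqslant C\beta$.

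Given $p$ and $\delta>0$, choose $\xi_1,\ldots,\xi_N$ of ages $1,\ldots,N$, each continuing the previous one, as follows. At stage $l$ take $n=(\#\Gamma_{\ra(\xi_{l-1})})^2$, or $n=1$ if $l=1$. Choose $n$ successive functionals $\pm e_\eta^*\circ P_E$, beyond $p$ and the previous stage, on each of which $x$ exceeds $\beta-\delta$. Let $\xi_l$ be formed from their average, at a sufficiently large rank $q$ with $\|P_{\{q\}}x\|<\e$. The evaluation analysis of $e_{\xi_N}^*$ shows that it is supported on $(p,\ra(\xi_N)]$ and that
\[
x(e_{\xi_N}^*)\geqslant\theta(\beta-\delta)-N\e.
\]
Hence $\beta\geqslant\theta\beta-N\e$, and \eqref{gap} holds with $C_0=CN/(\theta-1)$.
\end{proof}

\begin{rmk}
For $a<1$, the space $X_{a,b}$ is $\ell_p$-saturated, where $a^q+b^q=1$ and $1/p+1/q=1$ (\cite{Ha}), and it has Szlenk index $\omega$ (\cite{Al}). Both properties pass to infinite dimensional subspaces. So for each $1<p<\infty$ we obtain an $\ell_p$-saturated isomorphic $\ell_1$-predual of Szlenk index $\omega$ with the scalar-plus-compact property. From $\X$ we obtain an isomorphic $\ell_1$-predual with this property that is asymptotic $c_0$, in the coordinate-free sense.
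\end{rmk}

\begin{rmk}
Let $X$ be a separable infinite dimensional $\Li$-space with no subspace having the scalar-plus-compact property. By Theorem \ref{main}, $X$ is an isomorphic $\ell_1$-predual, and each of its infinite dimensional $\Li$-subspaces has bounded trees of all heights. Whether such a space must contain $c_0$ is left open.
\end{rmk}

\end{document}
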